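\documentclass[letterpaper,11pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=(\arabic*),itemsep=1pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\def\dd{\mathinner{.\,.}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\LCP}{\mathsf{LCP}}
\newcommand{\defproblem}[3]{\par\medskip\noindent\fbox{\begin{minipage}{0.97\textwidth}
\textsc{#1}\\ \textbf{Input:} #2\\ \textbf{Output:} #3\end{minipage}}\par\medskip}

\title{Simple Algorithms for Shortest Unique or Absent Substrings\\ of Packed Strings}
\author{Claude}
\date{Autonomous unpublished manuscript}

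\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a string of length $n$ over $[0,\sigma)$, packed into machine words.
Charalampopoulos, Mohamed, Pissis, Verbeek, and Zuba [SWAT 2026] showed how to find a
\emph{shortest unique substring} (SUS) and a \emph{shortest absent substring} (SAS) of $S$
in $\cO(n\log\sigma/\sqrt{\log n})$ time. Their proof combines synchronizing sets at two
scales, runs grouped by Lyndon roots, wavelet trees, heavy-light decompositions, and a
geometric subproblem.

We give short proofs of both results. Our algorithms are deterministic, and their only
black boxes are textbook linear-time string algorithms. For a SUS, we read an almost exact
estimate of its length off a sample of suffixes. Only $\cO(\sqrt{\log n})$ bits at the two
ends of each candidate then remain to be examined, however long the candidate is, and table
lookups take care of these. For a SAS, the same lookups build a bit vector of all
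substrings of a given length.
\end{abstract}

\section{Introduction}\label{sec:intro}

A string is \emph{unique} in a string $S$ if it has exactly one occurrence in $S$, and
\emph{absent} from $S$ if it has none. Such a string of minimum length is called a
\emph{shortest unique substring} (SUS) or a \emph{shortest absent substring} (SAS),
respectively. Over the alphabet $\{\texttt{a},\texttt{b}\}$, for instance,
$\texttt{abaabbab}$ has $\texttt{bb}$ as a SUS and $\texttt{aaa}$ as a SAS. Short unique
strings are used to compare genomes without aligning them~\cite{HPMW05}, and short absent
strings are used in data compression~\cite{CMRS00}.

For $S$ of length $n$ over $[0,\sigma)$ with $\sigma=n^{\cO(1)}$, one traversal of the
suffix tree~\cite{Wei73,Far97} yields a SUS and a SAS in $\cO(n)$ time. On a word RAM with
$\Theta(\log n)$-bit words, however, $S$ can be \emph{packed} into $\cO(n/\log_\sigma n)$
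words, which leaves room for $o(n)$-time algorithms. Time $\cO(n\log\sigma/\sqrt{\log n})$
is known to suffice for the Burrows--Wheeler transform~\cite{KK19}, a longest common
substring~\cite{CKPR21}, and the LZ77 factorization~\cite{KK24}.

Charalampopoulos, Mohamed, Pissis, Verbeek, and Zuba~\cite{CMPVZ26} recently added SUS and
SAS to this list. They treat short, medium aperiodic, long aperiodic, and periodic
substrings separately. Their proof imports packed constructions of synchronizing sets, of
a longest common extension data structure, of wavelet trees, and of runs grouped by their
roots. To these it adds a skyline problem, which is solved on pairs of heavy paths and on
groups of runs. We know of no other proof, and so we ask:
\begin{center}
\emph{Are textbook tools enough to reach the same bounds?}
\end{center}

\paragraph{Our results.}
They are. We reprove the two main theorems of~\cite{CMPVZ26} in the same model, for the
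same alphabets, and with deterministic worst-case bounds.

\begin{restatable}[SUS]{theorem}{sus}\label{thm:sus}
There is a deterministic $\cO(n\log\sigma/\sqrt{\log n})$-time algorithm that finds a
shortest unique substring of any packed string $S\in[0,\sigma)^n$.
\end{restatable}

\begin{restatable}[SAS]{theorem}{sas}\label{thm:sas}
There is a deterministic $\cO(n\log\sigma/\sqrt{\log n})$-time algorithm that finds a
shortest absent substring of any packed string $S\in[0,\sigma)^n$.
\end{restatable}

\paragraph{Our techniques and paper organization.}
Two observations account for most of the simplification of Theorem~\ref{thm:sus}, which is
proved in Section~\ref{sec:sus}.

First, the time bound lets us sample one position in every
$b\approx\sqrt{\log n}/\log\sigma$, far more than the customary one in
$\Theta(\log_\sigma n)$. There are only $n^{o(1)}$ strings of length $\cO(b)$. Brute force
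over them builds a consistent sample, and it also settles short and periodic substrings
together.

Second, a unique substring stays unique when extended to the left, so the sampled suffixes
alone reveal the optimal length up to an additive error of $b$. Each candidate thus
consists of a \emph{core} of known length and $\cO(b)$ further letters. After grouping
equal cores, we can forget them. Long substrings therefore need no separate treatment, and
no tries, heavy paths, or skylines are required.

Theorem~\ref{thm:sas} is proved in Section~\ref{sec:sas}. It needs no consistent sample, no
periodicity argument, and none of the de Bruijn sequences used in~\cite{CMPVZ26}.
Section~\ref{sec:prel} fixes notation.

\paragraph{Other related work.}
Several ingredients are borrowed, although we prove them in the form we need. Our markers
are a variant of the synchronizing sets of Kempa and Kociumaka~\cite{KK19} (see
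also~\cite{EK26}), which are related to minimizers~\cite{SWA03,RHHMY04}. Counting short
substrings block by block and sorting sampled suffixes through a shorter string also
follow~\cite{KK19}. Keeping two copies of each block is the idea of the short case
in~\cite{CMPVZ26}; we choose the copies so that periodic substrings are covered too.
Section~\ref{sec:pairs} solves a small special case of a problem on string pairs
from~\cite{CMPVZ26}, following the approach of~\cite{CKPR21}. Its splitting of packed lists
is the basic step of fast inversion counting~\cite{CP10} and wavelet tree
construction~\cite{BGKS15,MNV16}. The monotonicity behind our length estimate is familiar
from the work of Kasai et al.~\cite{KLAAP01}.

\section{Preliminaries}\label{sec:prel}

\paragraph{Strings.}
Let $\Sigma=[0,\sigma)$, where $2\le\sigma=n^{\cO(1)}$, and assume that $n$ exceeds a
suitable constant. Logarithms are binary by default. We write $S[i\dd j)$ for
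$S[i]\cdots S[j-1]$. Positions start at $0$, and a range that sticks out of $[0,n)$ is
\emph{clipped} to it. The length of the longest common prefix of $X$ and $Y$ is
$\LCP(X,Y)$. A packed string uses $\lambda:=\lceil\log\sigma\rceil$ bits per letter, so
$\cO(\log_\sigma n)$ consecutive letters can be extracted in constant time.

\paragraph{Problem definitions.}
We use the output conventions of~\cite{CMPVZ26}. A SUS is reported by the endpoints of its
occurrence. A SAS is reported as a fragment of $S$ followed by one letter of $\Sigma$.

\paragraph{Linear-time tools.}
If $\lambda>\sqrt{\log n}$, the $\cO(n)$-time suffix tree solutions already prove both
theorems. From now on we assume $\lambda\le\sqrt{\log n}$ and set
\[
  b:=\bigl\lfloor\sqrt{\log n}/\lambda\bigr\rfloor\ge1 .
\]
Our goal is time $\cO(n/b)=\cO(n\log\sigma/\sqrt{\log n})$. This suffices to radix sort
$\cO(n/b)$ keys of $\cO(\log n)$ bits. We cite one more result.

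\begin{fact}[\cite{KSB06,KLAAP01,BF00}]\label{fact:sa}
Given a string of length $m$ over an integer alphabet of size $m^{\cO(1)}$, one can compute
in $\cO(m)$ time the lexicographic ranks of its suffixes and a data structure that returns
the $\LCP$ of any two suffixes in constant time.
\end{fact}

\paragraph{Lookup tables.}
There are $2^{\cO(\sqrt{\log n})}=n^{o(1)}$ strings of length $\cO(b)$. A function of at
most $\frac12\log n$ bits that can be evaluated in $n^{o(1)}$ time can be tabulated in
$n^{1/2+o(1)}=o(n/b)$ time. A \emph{lookup} is an access to one of a constant number of
such tables, all filled by brute force.

\paragraph{Periods.}
An integer $p\ge1$ is a \emph{period} of $X$ if $X[i]=X[i+p]$ whenever $0\le i<|X|-p$. We
call $X$ \emph{$b$-periodic} if it has a period $p\le b$. We need only a weak form of the
periodicity lemma~\cite{FW65}.

\begin{fact}\label{fact:per}
Let $|Y|\ge2b$. If $XY$ and $YZ$ are $b$-periodic, then so is $XYZ$. If $YZ$ and $YZ'$ are
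$b$-periodic, then one of them is a prefix of the other.
\end{fact}
\begin{proof}
If $Y$ has length $y$ and periods $p,p'\le b$, then $Y[y-p]=Y[y-p-p']=Y[y-p']$. So
appending a letter that preserves one of the two periods preserves both. By induction,
every period $p\le b$ of $Y$ is a period of every $b$-periodic string $YZ$. Both claims
follow.
\end{proof}

\section{Computing a Shortest Unique Substring}\label{sec:sus}

In Section~\ref{sec:markers} we select certain strings of length $4b$ as \emph{markers}. A
string is \emph{marked} if it contains a marker, and \emph{unmarked} otherwise. We look for
the best answer of each kind:
\begin{enumerate}
\item \textbf{Unmarked case}: the substring is short or $b$-periodic, and all but
$n^{o(1)}$ starting positions can be ignored (Section~\ref{sec:unmarked}).
\item \textbf{Marked case}: all occurrences of the substring can be aligned at sampled
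positions (Section~\ref{sec:marked}).
\end{enumerate}

\subsection{Markers}\label{sec:markers}

\begin{lemma}\label{lem:markers}
In $\cO(n/b)$ time, we can choose a set of markers in $\Sigma^{4b}$ and list their
occurrences in $S$ from left to right, so that there are $\cO(n/b)$ occurrences and every
unmarked string of length at least $5b$ is $b$-periodic.
\end{lemma}
\begin{proof}
Call strings of length $3b$ \emph{grams} and strings of length $4b$ \emph{windows}. A
window contains $b+1$ grams, one at each offset in $[0,b]$. Given a total order on all
grams, we declare a window a marker if
\begin{enumerate}[label=(\roman*)]
\item exactly one of its first two grams, or exactly one of its last two grams, is
$b$-periodic; or
\item none of its grams is $b$-periodic, and the smallest of them is the first or the last.
\end{enumerate}

\emph{Unmarked strings.}
Let $P$ be unmarked with $|P|\ge5b$, so that $P$ has at least $2b+1$ grams. Each gram of
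$P$, and each pair of consecutive grams, then begins or ends some window of $P$. By~(i),
either all grams of $P$ are $b$-periodic or none is. If none were, the smallest gram of $P$
would give a marker of type~(ii). Hence all are, and $P$ is $b$-periodic by
Fact~\ref{fact:per}.

\emph{Number of occurrences.}
Let $Q$ be the set of positions of $S$ at which a $b$-periodic gram starts. If $i,j\in Q$
and $i<j\le i+b$, then $[i,j]\subseteq Q$ by Fact~\ref{fact:per}. Thus $Q$ consists of
$\cO(n/b)$ maximal intervals. Every occurrence of type~(i) arises from an end of such an
interval, and each end gives rise to at most two.

If a window has no $b$-periodic gram, its grams are distinct, since equal grams at distance
$p\le b$ have period $p$. Under a uniformly random order, such a window is of type~(ii)
with probability $2/(b+1)$. The expected number of occurrences of type~(ii) is therefore at
most $2n/b$.

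\emph{Construction.}
Count how often each string appears among the blocks $S[i\dd i+5b)$ with $b\mid i$. Add the
count of each distinct block to the windows starting at its first $b$ offsets. This gives
the number of occurrences of every window in $S$.

Now fix the order from the smallest gram upwards, always picking a gram that minimizes the
conditional expectation of the number of occurrences of type~(ii). This expectation never
increases. It is also easy to evaluate: for a window without $b$-periodic grams, the
outcome is decided if it contains a picked gram, and the probability is still $2/(b+1)$
otherwise. There are $n^{o(1)}$ grams and windows, so the order is found in $n^{o(1)}$
time. Finally, one lookup per block lists the markers starting at its first $b$ offsets.
\end{proof}

A \emph{marker position} is a position of $S$ at which a marker starts. Let $s(i)$ be the
first marker position that is at least $i$, or $\infty$ if there is none. The longest
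unmarked prefix of $S[i\dd n)$ is
\[
  F_i:=S[i\dd s(i)+4b-1).
\]
For any $\cO(n/b)$ positions $i$, we obtain all values $s(i)$ in $\cO(n/b)$ time by sorting
and merging with the list of marker positions.

\begin{observation}\label{obs:F}
The following hold for all positions $i$ and $j$.
\begin{enumerate}[label=(\alph*)]
\item An unmarked string occurs at $i$ if and only if it is a prefix of $F_i$.
\item If a marked string occurs at both $i$ and $j$, then $F_i=F_j$ and $s(i)-i=s(j)-j$.
\item If $\LCP(F_i,F_j)\ge5b$, then one of $F_i$ and $F_j$ is a prefix of the other.
\end{enumerate}
\end{observation}

Parts (a) and (b) hold by definition, and (c) follows from Lemma~\ref{lem:markers} and
Fact~\ref{fact:per}. By~(c), $F_i$ is determined by its length and its first
$\min\{5b,|F_i|\}$ letters, and $\LCP(F_i,F_j)$ can be computed from these in constant
time.

\subsection{Unmarked Case}\label{sec:unmarked}

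\begin{lemma}\label{lem:unmarked}
In $\cO(n/b)$ time, we can find a shortest string among the unmarked unique substrings of
$S$, or report that there is none.
\end{lemma}
\begin{proof}
Group the multiples $i$ of $b$ in $[0,n)$ by the string $S[i\dd i+6b)$; a clipped string
gives a singleton group. In each group with more than two members, keep two with the
largest $|F_{i+b}|$ and discard the others. Let $J$ be the set of positions of $S$ that lie
in $[i,i+b)$ for some kept $i$. Then $|J|=n^{o(1)}$.

Suppose that $i$ is discarded and $i'$ is kept in the same group. The same $5b$ letters
occur at $i+b$ and at $i'+b$. Hence $F_{i+b}$ is a prefix of $F_{i'+b}$: use
Observation~\ref{obs:F}(b) if these letters form a marked string, and~(c) otherwise. So the
fragment $S[i\dd i+b)\,F_{i+b}$ also occurs at $i'$. This fragment contains every unmarked
fragment that starts in $[i,i+b)$. As there are two choices of $i'$, an unmarked string
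that occurs at a position outside $J$ also occurs at two positions of $J$.

Consequently, an unmarked string is unique in $S$ if and only if it is a prefix of $F_j$
for exactly one $j\in J$. For a given $j$, the shortest such prefix has length
$1+\max_{j'\in J\setminus\{j\}}\LCP(F_j,F_{j'})$, and it exists precisely when this number
is at most $|F_j|$. Comparing all pairs takes $n^{o(1)}$ time.
\end{proof}

\subsection{Marked Case}\label{sec:marked}

Assume that $S$ is marked, as otherwise this case is void. Let $\ell$ be the minimum length
of a marked unique substring; $S$ itself is one. We first estimate $\ell$ and then use the
estimate to pass to a problem on very short strings.

\subsubsection{Estimating the Length}

\begin{definition}[Anchor]
Let $z$ be the last marker position. A position $a\in[0,z]$ is an \emph{anchor} if $s(a)=a$
or $s(a)-a\equiv s(0)\pmod b$.
\end{definition}

Position $0$ and all marker positions are anchors, and so is every $b$th position of each
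gap preceding a marker position. Hence any $b$ consecutive positions of $[0,z]$ include an
anchor. There are $\cO(n/b)$ anchors, and we can list them in $\cO(n/b)$ time.
Observation~\ref{obs:F}(b) gives their key property:
\begin{equation}\label{eq:key}
\text{a marked string that occurs at an anchor occurs only at anchors.}
\end{equation}

\begin{lemma}\label{lem:sort}
In $\cO(n/b)$ time, we can arrange the anchors in a list $a_1,\dots,a_N$ in which anchors
$a$ with equal strings $F_a$ are consecutive and sorted by $S[a\dd n)$. In the same time,
we can compute $h_k:=\LCP(S[a_{k-1}\dd n),S[a_k\dd n))$ for all $k\in[2,N]$.
\end{lemma}
\begin{proof}
We first sort the suffixes that start at marker positions. Let $c_0:=0$ and
$c_{k+1}:=\min\{c_k+b,\,s(c_k+1)\}$, continuing while the terms are below $n$. This
sequence has $\Theta(n/b)$ terms and visits every marker position. Define a string $T$ by
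$T[k]:=S[c_k\dd c_k+5b)$, and encode each of its letters by its lexicographic rank in
$\Sigma^{\le5b}$.

Clipped letters of $T$, which include the last one, occur only once in $T$. An unclipped
letter $T[k]$ determines the marker positions in $(c_k,c_k+b]$ relative to $c_k$, and hence
the string $S[c_k\dd c_{k+1})$. So, for $j\ne k$, the suffixes of $T$ at $j$ and $k$ have a
first mismatch $T[j+r]\ne T[k+r]$, and $S[c_j\dd c_{j+r})=S[c_k\dd c_{k+r})$. It follows
that $S[c_j\dd n)$ and $S[c_k\dd n)$ are ordered like these two suffixes of $T$, and that
their $\LCP$ is $c_{j+r}-c_j+\LCP(T[j+r],T[k+r])$. Fact~\ref{fact:sa}, applied to $T$, thus
provides ranks and constant-time $\LCP$ queries for the suffixes of $S$ at marker
positions.

Now radix sort the anchors $a$ by $|F_a|$, breaking ties by the first $\min\{5b,|F_a|\}$
letters of $F_a$ and then by the rank of $S[s(a)\dd n)$. The first two keys identify $F_a$.
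If $F_a=F_{a'}$, then $S[a\dd s(a))=S[a'\dd s(a'))$, so the order and the $\LCP$ of the
suffixes at $a$ and $a'$ follow from those at $s(a)$ and $s(a')$. If $F_a\ne F_{a'}$, the
$\LCP$ of the two suffixes is $\LCP(F_a,F_{a'})$ by Observation~\ref{obs:F}(a,b).
\end{proof}

\begin{lemma}\label{lem:estimate}
In $\cO(n/b)$ time, we can compute an integer $L$ with $\ell\le L<\ell+b$.
\end{lemma}
\begin{proof}
Let $L$ be the minimum length of a marked unique substring that starts at an anchor.
Clearly $L\ge\ell$. Take a marked unique fragment $S[i\dd i+\ell)$ of length $\ell$. Since
$i\le z$, there is an anchor $a\in(i-b,i]$. The extension $S[a\dd i+\ell)$ is also marked
and unique, so $L<\ell+b$.

To compute $L$, apply Lemma~\ref{lem:sort} and put $h_1=h_{N+1}=0$. By~\eqref{eq:key} and
Observation~\ref{obs:F}(b), all occurrences of a marked prefix of $S[a_k\dd n)$ are at
anchors, and these anchors are consecutive in the list. Such a prefix is therefore unique
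if and only if it is longer than both $h_k$ and $h_{k+1}$. Hence $L$ is the smallest of the
values $1+\max\{|F_{a_k}|,h_k,h_{k+1}\}$, taken over those $k$ for which the value is at
most $n-a_k$.
\end{proof}

\subsubsection{Solution for Short Pairs}\label{sec:pairs}

A \emph{row} is a pair of strings $(U,V)$ with $|U|\le b$ and $|V|\le3b$. A pair $(X,Y)$
\emph{matches} this row if $X$ is a suffix of $U$ and $Y$ is a prefix of $V$.

\defproblem{Short Unique Pair}
{A nonempty list $\R$ of rows, possibly with repetitions, sorted by second component.}
{A pair $(X,Y)$ that minimizes $|X|+|Y|$ among the pairs matching exactly one entry of
$\R$, if there is such a pair.}

We encode each row, together with its two lengths, in a fixed-width field of
$\cO(\sqrt{\log n})$ bits, and we store lists of rows packed. Fix $q=\Theta(\sqrt{\log n})$
such that $q$ rows occupy at most $\frac14\log n$ bits. One lookup can then process $q$
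rows along with $\cO(\sqrt{\log n})$ further bits.

We identify a string with its packed bit representation. For a bit string $Z$, let $\R_Z$
be the sublist of the rows $(U,V)$ for which the bits of $U$ end with $Z$. It inherits the
order of $\R$.

\begin{lemma}\label{lem:split}
Given $\R_Z$ with $|Z|\le b\lambda$, we can compute $\R_{0Z}$ and $\R_{1Z}$ in
$\cO(1+|\R_Z|/q)$ time. Moreover, $\sum_Z|\R_Z|/q=\cO(|\R|)$.
\end{lemma}
\begin{proof}
Read $\R_Z$ in chunks of $q$ rows. A lookup on $Z$ and a chunk returns the rows destined
for each of the two lists, and we append them using shifts. Every row belongs to at most
$b\lambda+1=\cO(q)$ lists, which gives the bound on the sum.
\end{proof}

\begin{lemma}\label{lem:pairs}
\textsc{Short Unique Pair} can be solved in $\cO(|\R|)$ time.
\end{lemma}
\begin{proof}
We use a recursion that starts with the empty bit string. The call for $Z$ receives $\R_Z$
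and returns the best solution $(X,Y)$ in which the bits of $X$ end with $Z$. Such a pair
can match only rows of $\R_Z$. So, if $|\R_Z|\le q$, one lookup gives the answer. Otherwise
we take the best result of two steps.
\begin{enumerate}
\item If $Z$ is the representation of a string $X$, find a shortest $Y$ that is a prefix of
exactly one second component in $\R_Z$. Since the list is sorted, a prefix of a second
component qualifies if and only if neither adjacent row shares it. One lookup on a chunk of
$q$ rows and the rows adjacent to the chunk thus gives the best $Y$ for that chunk.
\item Compute $\R_{0Z}$ and $\R_{1Z}$ and recurse on both. This covers every longer $X$.
\end{enumerate}
A call with $|\R_Z|>q$ spends $\cO(|\R_Z|/q)$ time, which also pays for those of its two
children that end with a single lookup. The total is $\cO(|\R|)$ by Lemma~\ref{lem:split}.
\end{proof}

\subsubsection{Wrapping Up}

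\begin{lemma}\label{lem:marked}
In $\cO(n/b)$ time, we can find a marked unique substring of length $\ell$.
\end{lemma}
\begin{proof}
Compute $L$ by Lemma~\ref{lem:estimate}. The \emph{core} $C_a$ of an anchor $a$ is the
shortest marked prefix of $S[a\dd n)$ of length at least $L-2b$. Its length is
$\max\{|F_a|+1,L-2b\}$, and we ignore the anchors for which this exceeds $n-a$.

By~\eqref{eq:key}, every occurrence of a core $C$ starts at an anchor, and that anchor has
core $C$ too. The anchors with core $C$ thus form a \emph{class} that accounts for all
occurrences of $C$. Classes are intervals in the list of Lemma~\ref{lem:sort}. One scan
finds them, since $a_{k-1}$ is in the class of $a_k$ exactly when $h_k\ge|C_{a_k}|$.

For each class, with core $C$, form the list of rows
\[
  \bigl(\,S[a-b\dd a),\ S[a+|C|\dd a+|C|+3b)\,\bigr)
\]
over its anchors $a$. This list is already sorted by second component. Apply
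Lemma~\ref{lem:pairs} to it. If the answer is $(X,Y)$, record $XCY$ as a candidate and
locate it by scanning the class for the matching row. Return a shortest candidate. The
total time is $\cO(n/b)$.

\emph{Correctness.}
For $|X|\le b$ and $|Y|\le3b$, the pair $(X,Y)$ matches the row of $a$ if and only if $XCY$
occurs at $a-|X|$. The number of matched rows is thus the number of occurrences of $XCY$ in
$S$. In particular, every candidate is marked and unique.

Conversely, take a marked unique fragment $P=S[i\dd i+\ell)$ of length $\ell$, and let $a$
be the first anchor with $a\ge i$. Then $a\le s(i)$ and $a<i+b$. So $S[a\dd i+\ell)$ is
marked, and its length exceeds $\ell-b>L-2b$. It therefore starts with $C_a$. We get
$P=XC_aY$ with $|X|<b$ and $|Y|\le\ell-(L-2b)\le2b$. This pair $(X,Y)$ matches exactly one
row in the class of $a$, so that class yields a candidate of length at most $\ell$.
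\end{proof}

\subsection{Putting It All Together}

\sus*
\begin{proof}
Choose markers by Lemma~\ref{lem:markers}. Apply Lemma~\ref{lem:unmarked} and, if $S$ is
marked, Lemma~\ref{lem:marked}. Every substring is marked or unmarked, so a shortest string
found is a SUS. The time is $\cO(n/b)=\cO(n\log\sigma/\sqrt{\log n})$.
\end{proof}

\section{Computing a Shortest Absent Substring}\label{sec:sas}

The \emph{value} of a string is the number that it spells in base $\sigma$. For strings of
length $\cO(\log_\sigma n)$, it can be computed with $\cO(1)$ lookups and arithmetic
operations. Let $B_k$ be the bit vector of length $\min\{\sigma^k,n+1\}$ in which
$B_k[v]=1$ if and only if the length-$k$ string of value $v$ occurs in $S$. Setting a bit
twice is harmless, so equal substrings need not be brought together, and evenly spaced
positions can replace the anchors. From Section~\ref{sec:sus} we reuse only
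Lemma~\ref{lem:split}.

\begin{lemma}\label{lem:bitmap}
For $3b\le k\le\log_\sigma n+1$, we can compute $B_k$ in $\cO(n/b)$ time.
\end{lemma}
\begin{proof}
For each multiple $a$ of $b$ in $[0,n-k]$, write $S[a\dd a+k)=CV$ with $|V|=3b$, and put
the row $(S[a-b\dd a),V)$ into a list $\R^C$. Radix sorting by $CV$ produces all nonempty
lists $\R^C$, each sorted by second component.

For each of them, compute $\R^C_Z$ for \emph{all} bit strings $Z$ of length at most
$b\lambda$. Since $2^\lambda\le\sigma^2$, the number of lists is at most
\[
  \sigma^{k-3b}\cdot2^{b\lambda+1}\le n\sigma^{1-3b}\cdot2\sigma^{2b}
  =2n/\sigma^{b-1}\le2n/b .
\]
By Lemma~\ref{lem:split}, computing them takes $\cO(n/b)$ time.

Let $X$ be a string of length $x<b$. A row $(U,V)$ of $\R^C_X$ that comes from position $a$
represents the occurrence of $X\,C\,V[0\dd3b-x)$ at $a-x$. These occurrences cover all
length-$k$ fragments of $S$ except for fewer than $b$ final ones. Starting from the
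all-zero vector, we set the bits of the final ones directly.

Along $\R^C_X$, the values of the represented strings are nondecreasing. Each equals
$\sigma^{3b-x}$ times the value of $XC$, plus an offset that depends only on $V$ and $x$.
We scan the list as follows. Let $v$ be the value for the next row. If $v\ge|B_k|$, we
stop. Otherwise we consume those of the next $q$ rows whose values are below
$v+\lfloor\log n\rfloor$. A lookup on $x$ and the $q$ rows returns the number of rows
consumed and the bit mask of their values relative to $v$. We \textsc{or} this mask into
$B_k$ at position $v$, dropping any bits beyond the end.

Every step except the last one of a list either consumes $q$ rows or advances $v$ by at
least $\lfloor\log n\rfloor$ within $[0,n]$. There are $\cO(n/b)$ last steps. By
Lemma~\ref{lem:split}, there are also $\cO(n/b)$ steps that consume $q$ rows. For a fixed
$x$, different lists have different prefixes $XC$ of equal length, so their values lie in
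disjoint intervals. The advancing steps thus number $\cO(n/\log n)$ for each $x$, and
$\cO(bn/\log n)=\cO(n/b)$ overall.
\end{proof}

\sas*
\begin{proof}
Let $k:=\lfloor\log_\sigma n\rfloor$. We have $k\ge3b$ because
$\log_\sigma n\ge b\sqrt{\log n}$. Compute $B_k$ by Lemma~\ref{lem:bitmap}; it has a bit
for every string of length $k$.

A string of length $j$ occurs in $S$ if and only if it is a suffix of $S$ or one of its
$\sigma$ right extensions occurs. For $j=k-1,\dots,1$, we therefore obtain $B_j$ by taking
the \textsc{or} of each group of $\sigma$ bits of $B_{j+1}$ and setting one more bit. If
$\sigma\le\frac12\log n$, we handle $\lfloor\log n/(2\sigma)\rfloor$ groups per lookup;
otherwise we read each group word by word. Either way, $B_j$ costs
$\cO(1+\sigma^{j+1}/\log n)$ time, which sums to $\cO(n/\log n)$.

Scan $B_1,\dots,B_k$ in this order, word by word. The first zero identifies a SAS. If there
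is no zero, compute $B_{k+1}$ by Lemma~\ref{lem:bitmap}. It has $n+1$ bits, of which at
most $n$ are set, and any zero identifies a SAS.

Write the SAS as $Pc$ with $c\in\Sigma$. By minimality, $P$ occurs in $S$. To locate it,
run the string-matching automaton of $P$, which has $\cO(\log n)$ states, over $S$ at $b$
letters per lookup. The whole algorithm takes
$\cO(n/b)=\cO(n\log\sigma/\sqrt{\log n})$ time.
\end{proof}

\end{document}
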